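\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}

\begin{document}

\title{Beyond Robertson chains. Well-quasi-ordering bounded tree-width graphs by arbitrary routing relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Robertson conjectured, and Liu and Thomas proved, that long doubled paths are the only obstruction to well-quasi-ordering labelled graphs by the topological minor relation. This relation is one of many in which edges are routed along paths, subject to a local rule at each vertex. We characterize labelled well-quasi-ordering for all such relations at once, provided that the rules have bounded capacity and the graphs have bounded tree-width. Whatever the rules are, the only obstruction is a flow of bounded value with many vertices at which the rule cannot pass the flow. The criterion is decidable.

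For a large family of rules, no assumption on tree-width is needed. In particular, we obtain the analogue of Robertson's conjecture for all digraphs. Our argument also gives a short proof of the theorem of Liu and Thomas for bounded tree-width.
\end{abstract}

\section{Introduction}

All graphs and digraphs in this paper are finite, and loops and parallel edges are permitted. A graph $H$ is a \emph{topological minor} of a graph $G$ if $G$ has a subgraph isomorphic to a subdivision of $H$. A \emph{well-quasi-order} is a set with a reflexive and transitive relation $\le$ such that every infinite sequence $x_1,x_2,\dots$ has terms $x_i\le x_j$ with $i<j$.

Kruskal \cite{K} showed that trees are well-quasi-ordered by topological minors. Robertson and Seymour showed that all graphs are well-quasi-ordered by minors \cite{RS20} and by weak immersions \cite{RS23}. Their theorems fail for topological minors. The \emph{Robertson chain} $R_k$ is a path with $k$ edges in which every edge is doubled, and these graphs form an infinite antichain once their ends are labelled. Robertson conjectured that there is no other obstruction. After a partial result of Ding \cite{D}, Liu and Thomas proved the following.

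\begin{theorem}[\cite{LT}]\label{LT}
For all $k$ and $w$, the graphs of tree-width at most $w$ with no $R_k$ topological minor are well-quasi-ordered by the topological minor relation, even if their vertices are labelled from a well-quasi-order.
\end{theorem}

A proof without the bound on tree-width is given in Liu's dissertation \cite{L}.

Related orders have so far been studied one at a time. For strong immersion of digraphs, Liu and Muzi \cite{LM} showed that the obstruction is a path that changes direction many times. Cavallaro, Kawarabayashi and Kreutzer \cite{CKK} showed that Eulerian digraphs of bounded degree and bounded tree-width are well-quasi-ordered by the same relation. In each case the edges of the smaller graph are routed through the larger graph, and a local rule says which routes may pass through a vertex. It is natural to ask which rules and classes give a well-quasi-ordering, and why the obstructions look like paths. We answer these questions for all rules of bounded capacity and all subgraph-closed classes of bounded tree-width.

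We first describe the rules. Fix a finite set $K$ of \emph{colours} and a positive integer $c$, the \emph{capacity}. A \emph{switch} is a nonempty family of multisets, closed under taking sub-multisets, each consisting of at most $c$ unordered pairs of (possibly equal) colours. A \emph{$(K,c)$-network} is a bipartite graph whose two kinds of vertices are called \emph{gates} and \emph{nets} and whose edges are called \emph{ports}, in which each port has a colour and each gate has a switch. Degrees are unrestricted. A \emph{transition} at a gate $g$ is a pair of distinct ports at $g$. A set of pairwise disjoint transitions at $g$ is \emph{allowed} if the multiset of its colour pairs belongs to the switch of $g$. A \emph{subnetwork} is a subgraph, with the inherited colours and switches.

An \emph{embedding} $\eta$ of a network $N$ into a network $N'$ consists of the following.
\begin{itemize}
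\item An injection from the gates of $N$ to the gates of $N'$ that preserves switches. The gates of $N'$ outside its image are \emph{idle}.
\item An allowed set of \emph{selected} transitions at each idle gate. We say that a transition \emph{joins} the nets of its two ports.
\item Pairwise disjoint nonempty sets $\eta(x)$ of nets of $N'$, one for each net $x$ of $N$, such that the selected transitions joining nets of $\eta(x)$ make $\eta(x)$ connected.
\item An injection on ports that preserves colours and sends each port between $g$ and $x$ to a port between $\eta(g)$ and a net of $\eta(x)$.
\end{itemize}
Suppose that the gates and nets are labelled from a quasi-order. Then $\eta$ \emph{respects labels} if the label of $\eta(g)$ is at least that of $g$ for every gate $g$, and every $\eta(x)$ contains a net whose label is at least that of $x$. Embeddings compose in the obvious way. Borrowing a term used in \cite{LT}, we call a class of networks \emph{well-behaved} if, for every well-quasi-order $Q$, its $Q$-labelled members are well-quasi-ordered by label-respecting embeddings.

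Here are some examples. For a graph $G$, let $N(G)$ be the network whose gates, nets and ports are the vertices, the edges and the ends of edges of $G$.
\begin{itemize}
\item If each gate allows any single transition and nothing more, we obtain topological minors.
\item If each gate allows any $r$ disjoint transitions, we obtain \emph{$r$-congested subdivisions}. Here edges are mapped to edge-disjoint paths (loops to cycles) that avoid the branch vertices internally, and every other vertex lies on at most $r$ of them. For maximum degree at most $2r+1$ this is strong immersion.
\item If the ports are coloured ``head'' and ``tail'', and only transitions between a head and a tail are allowed, we obtain the directed versions of these relations.
\item If degrees are bounded, then the ports at each gate can be given distinct colours, and any downward closed rule can be imposed. For instance, we can forbid prescribed transitions, or forbid crossings with respect to a cyclic order.
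\end{itemize}
If we instead let the vertices be the nets and the edges be the gates, then we obtain minors.

Next we describe the obstruction. A \emph{flow} is a subnetwork with an acyclic orientation in which every gate has equally many entering and leaving ports, and every net has at most one entering port and at most one leaving port. Its \emph{sources} and \emph{sinks} are its nets with no entering port and with no leaving port, respectively. Its \emph{value} is the number of sources. A gate of a flow is \emph{blocked} if no allowed set of transitions matches its entering ports with its leaving ports. For topological minors, $R_k$ is essentially a flow of value two with $k-1$ blocked gates. For digraphs, a path that changes direction $k$ times is a flow of value one with $k$ blocked gates.

Our main result is the following.

\begin{theorem}\label{main}
Let $\C$ be a class of $(K,c)$-networks of tree-width at most $w$, where $w\ge1$, that is closed under taking subnetworks. Let $h=(w+1)(c(w+1)+1)$. The following are equivalent.
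\begin{enumerate}
\item $\C$ is well-behaved.
\item The members of $\C$ labelled from a three-element antichain are well-quasi-ordered.
\item For every $m$, the number of blocked gates in flows of value at most $m$ in members of $\C$ is bounded.
\item Statement 3 holds for $m=h$.
\end{enumerate}
Statement 4 implies Statement 1 even if $\C$ is not closed under taking subnetworks.
\end{theorem}

For many rules the hypothesis on tree-width can be dropped. A switch is \emph{triangle-free} if among any three colours, not necessarily distinct, there are two that it does not allow to form a transition.

\begin{corollary}\label{trianglefree}
Let $\C$ be a class of $(K,c)$-networks in which every net has degree at most two and every switch is triangle-free. Then Statement 3 of Theorem \ref{main} implies Statement 1. If $\C$ is closed under taking subnetworks, then Statements 1--3 are equivalent.
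\end{corollary}

This covers digraphs and bidirected graphs with any bounded congestion. In particular, it determines the directed form of Robertson's conjecture. A digraph $H$ is a \emph{directed topological minor} of $D$ if $D$ contains a subdivision of $H$ in which each edge is replaced by a directed path in the same direction. A \emph{pivot} of a path in the underlying graph of $D$ is an internal vertex at which both edges of the path enter or both leave.

\begin{corollary}\label{digraphs}
Let $\D$ be a class of digraphs closed under taking subdigraphs. Then $\D$ is well-quasi-ordered by directed topological minors, for all vertex labels from well-quasi-orders, if and only if there exists $k$ such that no member of $\D$ has a path with $k$ pivots or has $R_k$ as a topological minor of its underlying graph.
\end{corollary}

We give two consequences for undirected graphs, each containing Theorem \ref{LT}. An \emph{$s$-fold chain of length $k$} is a graph $H_1\cup\dots\cup H_k$ with distinct vertices $v_0,\dots,v_k$ such that each $H_i$ is the union of $s$ edge-disjoint paths from $v_{i-1}$ to $v_i$, the graphs $H_i$ and $H_{i+1}$ share only $v_i$, and the other pairs are disjoint.

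\begin{corollary}\label{congestion}
Let $r\ge1$. A subgraph-closed class of graphs of bounded tree-width is well-quasi-ordered by $r$-congested subdivisions, for all vertex labels from well-quasi-orders, if and only if its $(r+1)$-fold chains have bounded length.
\end{corollary}

The second consequence applies to all graphs of bounded tree-width. It says that contraction is needed only at the joints of long Robertson chains. A minor model is \emph{topological at $v$} if the branch set of $v$ is a union of paths, possibly of length zero, that start at a common vertex and are otherwise disjoint. There must be one path for each end of an edge at $v$, with the image of that edge attached to the far end of the path.

\begin{corollary}\label{hybrid}
Let $G_1,G_2,\dots$ be graphs of tree-width at most $w$. For each $i$, let $F_i\subseteq V(G_i)$ contain a branch vertex of every subdivision of $R_k$ in $G_i$. Then there exist $i<j$ and a minor model of $G_i$ in $G_j$ that is topological at every vertex outside $F_i$. If the vertices are labelled from a well-quasi-order, then the model can be chosen to respect labels.
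\end{corollary}

Finally, the criterion is effective.

\begin{corollary}\label{decide}
Given $K$, $c$, $w$ and a monadic second-order sentence defining a subnetwork-closed class of $(K,c)$-networks of tree-width at most $w$, one can decide whether the class is well-behaved.
\end{corollary}

Our results have two limitations. First, we do not remove the bound on tree-width for all rules. For undirected topological minors the theorem in \cite{L} therefore remains stronger than ours. Second, the capacity is bounded, so immersions of graphs of unbounded degree, as in \cite{LM}, are not covered. We expect that the first restriction is unnecessary.

\begin{conjecture}
Statements 1--3 of Theorem \ref{main} are equivalent for every subnetwork-closed class of $(K,c)$-networks.
\end{conjecture}

Networks are a variant of the patchworks of Robertson and Seymour \cite{RS4,RS18}. Their theorems require the local rules to be sufficiently permissive, whereas our switches are arbitrary. The closest counterpart of Theorem \ref{main} that we know concerns induced subgraphs. For that relation, Dumas and Lopez \cite{DL} characterize labelled well-quasi-ordering on classes of bounded clique-width and show that it is decidable. The equivalence of Statements 1 and 2 is analogous to a conjecture of Pouzet on induced subgraphs; see \cite{DMT}.

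\subsection{Proof sketch and organization}

Section \ref{sec:terms} collects terminology. In Section \ref{sec:antichains} we show that flows with many blocked gates give infinite antichains.

Liu and Thomas start from a tree-decomposition and insert edge-cuts into it. We work with cuts consisting of nets from the outset. In Section \ref{sec:tree} we consider a tree of such cuts that is linked in the sense of Menger's theorem. The paths given by Menger's theorem may violate the switches, but only at blocked gates, and hence only a bounded number of times. We record these failures by levels, an idea taken from \cite[Section 8]{LT}. A tree lemma of Robertson and Seymour then reduces the problem to the torsos of the tree. Together with a theorem of Geelen, Gerards and Whittle, this settles the case of bounded degree in Section \ref{sec:degree}.

Section \ref{sec:heavy} deals with gates of large degree. We decompose the network along small cuts, as is usual for immersions (see \cite{W}), break a bounded number of gates in each torso into labelled leaves, and repeat. The main point is that no gate of large degree survives a bounded number of rounds. Arbitrary switches are needed here even if one cares only about topological minors, because the parts that are cut off become gates with new switches. Section \ref{sec:final} contains the proofs of Theorem \ref{main} and its corollaries.

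\section{Terminology}\label{sec:terms}

\subsection{Basic notation}

We write $[n]$ for $\{1,\dots,n\}$. Every node of a rooted tree is both an ancestor and a descendant of itself. A \emph{tree-decomposition} of a graph consists of a tree $U$ and \emph{bags} $X_u$ of vertices, for $u\in V(U)$, such that the ends of every edge lie in a common bag, and the bags containing any given vertex are indexed by a nonempty subtree. Its \emph{width} is the largest size of a bag minus one, and the \emph{tree-width} of the graph is the least possible width.

We use the standard facts that finite products and finite disjoint unions of well-quasi-orders are well-quasi-orders, and that every infinite sequence in a well-quasi-order has an infinite nondecreasing subsequence.

A gate of degree one is \emph{pendant}. It has no transitions. Whenever we create a pendant gate, we give it the switch that contains only the empty multiset.

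\subsection{Cuts and flows}

Paths in a network are \emph{net-disjoint} if no two of them share a net. They may share gates. A set of net-disjoint paths whose ends are nets is \emph{routable} if the transitions that the paths make at each gate form an allowed set.

For a set $Z$ of gates, let $\partial Z$ be the set of nets adjacent both to a gate in $Z$ and to a gate outside $Z$. Let $\lambda(Z)=|\partial Z|$. The function $\lambda$ is symmetric and submodular. By Menger's theorem, if $X$ and $Y$ are disjoint sets of gates, then the maximum number of net-disjoint paths from $X$ to $Y$ equals the minimum of $\lambda(Z)$ over the sets $Z$ that contain $X$ and are disjoint from $Y$.

\begin{lemma}\label{flows}
\begin{enumerate}
\item An oriented subnetwork that satisfies the degree conditions in the definition of a flow contains a flow with the same sources and sinks.
\item The ports and nets of a flow of value $m$ can be partitioned into $m$ net-disjoint directed paths from the sources to the sinks. If no gate is blocked, then the paths can be chosen to be routable.
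\end{enumerate}
\end{lemma}

\begin{proof}
For the first statement, repeatedly delete the ports and nets of a directed cycle. No such cycle contains a source or a sink.

For the second, match the entering ports with the leaving ports at each gate, using an allowed set of transitions where one exists. Follow these transitions from the sources. Since the orientation is acyclic, we obtain paths, and they cover all nets and ports.
\end{proof}

\section{Looking for antichains}\label{sec:antichains}

\begin{lemma}\label{necessity}
Let $F_1,F_2,\dots$ be flows of value $m$ with no isolated nets, such that $F_j$ has more blocked gates than $F_i$ has gates whenever $i<j$. Regard them as networks. Using three incomparable labels, give one label to the sources, another to the sinks, and the third to everything else. Then for $i<j$ there is no label-respecting embedding of $F_i$ into $F_j$.
\end{lemma}

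\begin{proof}
Suppose that $\eta$ is such an embedding. Some blocked gate $g$ of $F_j$ is idle. Let $r$ be the number of ports entering $g$. Fix a topological order of $F_j$. Call a net of $F_j$ \emph{early} if it is a source or is entered from a gate preceding $g$. Call it \emph{late} if it is a sink or leads to a gate following $g$.

Every net is early or late. All neighbours of a gate preceding $g$ are early, and all neighbours of a gate following $g$ are late. The nets leading to $g$ are not late, and the nets entered from $g$ are not early. Decompose $F_j$ into $m$ paths by Lemma \ref{flows}. Each of the $m-r$ paths avoiding $g$ has exactly one net that is both early and late, and the other paths have none.

Now decompose $F_i$ into $m$ paths. The image of each of them contains a sequence of nets from a source of $F_j$ to a sink of $F_j$, in which consecutive nets are adjacent to a common non-idle gate or are joined by a selected transition. These $m$ sequences are pairwise disjoint. So at least $r$ of them contain no net that is both early and late.

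Each of these $r$ sequences steps at some point from a net that is not late to a net that is not early. Such a step can be made only at $g$, by a selected transition between an entering port and a leaving port. Hence the selected transitions at $g$ match its entering ports with its leaving ports. This contradicts the choice of $g$.
\end{proof}

\section{Cut-trees and a tree lemma}\label{sec:tree}

Throughout Sections \ref{sec:tree}--\ref{sec:heavy} we fix positive integers $c,w,k$, and we put
\[
\theta=c(w+1)+1\qquad\text{and}\qquad h=(w+1)\theta .
\]
In these sections every net has at least one port, and only gates are labelled. We call a class \emph{good} if its members are well-quasi-ordered whenever their gates are labelled from a well-quasi-order. A class has \emph{finite type} if it consists of $(K',c')$-networks for some $K'$ and $c'$. We write $b(N)$ for the maximum number of blocked gates in a flow of value at most $h$ in $N$.

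\subsection{Levels}

A \emph{cut-tree} of a network $N$ is a rooted tree $T$ together with a partition of the gates into possibly empty sets $V_t$, for $t\in V(T)$. Let $Z_t$ be the union of the sets $V_s$ over all descendants $s$ of $t$, and let $\lambda(t)=\lambda(Z_t)$. The \emph{order} of the cut-tree is $\max_t\lambda(t)$. The cut-tree is \emph{linked} if the following holds. Whenever $s$ is a proper ancestor of $t$ and $\lambda(s)=\lambda(t)\le\lambda(u)$ for every node $u$ between them, there are $\lambda(t)$ net-disjoint paths from gates outside $Z_s$ to gates in $Z_t$.

Let $t$ be a non-root node, and let $s$ be its nearest proper ancestor with $\lambda(s)\le\lambda(t)$. If $\lambda(s)=\lambda(t)$, then $s$ is the \emph{predecessor} of $t$. Otherwise $t$ has no predecessor, and neither does the root. A node $t$ with predecessor $s$ is \emph{smooth} if there is a routable set of $\lambda(t)$ paths from $\partial Z_s$ to $\partial Z_t$ whose gates lie in $Z_s-Z_t$. A path may consist of a single net.

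Working from the root, we number the nets of each $\partial Z_t$ and define the \emph{level} $\ell(t)$.
\begin{itemize}
\item If $t$ has no predecessor, then $\ell(t)=0$ and the numbering is arbitrary.
\item If $t$ is smooth with predecessor $s$, then $\ell(t)=\ell(s)$. We fix paths as above, and give each net of $\partial Z_t$ the number of the net of $\partial Z_s$ on the same path.
\item If $t$ has predecessor $s$ and is not smooth, then $\ell(t)=\ell(s)+1$ and the numbering is arbitrary.
\end{itemize}

\begin{lemma}\label{levels}
In a linked cut-tree of $N$ of order at most $h$, every level is at most $b(N)$.
\end{lemma}

\begin{proof}
Let $t_0,\dots,t_n$ be nodes, each the predecessor of the next, where $n\ge1$. Let $m$ be the common value of $\lambda(t_i)$. It suffices to show that at most $b(N)$ of $t_1,\dots,t_n$ are not smooth.

Since the cut-tree is linked, there are $m$ net-disjoint paths from outside $Z_{t_0}$ to $Z_{t_n}$. Each of them meets every $\partial Z_{t_i}$, and so meets it in exactly one net. Thus each path enters $Z_{t_i}$ once and never leaves it. In particular, the segments of the paths between $\partial Z_{t_{i-1}}$ and $\partial Z_{t_i}$ have their gates in $Z_{t_{i-1}}-Z_{t_i}$.

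By Lemma \ref{flows}, the union of these segments contains a flow $F_i$ with sources $\partial Z_{t_{i-1}}$ and sinks $\partial Z_{t_i}$. No directed path in $F_1\cup\dots\cup F_n$ returns from a gate of $F_i$ to a gate of an earlier $F_j$, so this union is a flow of value $m\le h$. If $F_i$ has no blocked gate, then $t_i$ is smooth by Lemma \ref{flows}. The lemma follows.
\end{proof}

\subsection{Branches and torsos}

The \emph{branch} $B_t$ consists of the gates in $Z_t$ with their ports and adjacent nets, together with $\lambda(t)$ new pendant gates called \emph{terminals}. The $i$-th terminal is attached to the $i$-th net of $\partial Z_t$ by a port of some fixed colour.

Suppose that $N$ is labelled from $Q$. We give the $i$-th terminal the label $i$, taken from a finite antichain disjoint from $Q$. For nodes $s$ and $t$ of possibly different cut-trees, we write $B_s\preceq B_t$ if $\lambda(s)=\lambda(t)$ and there is a label-respecting embedding of $B_s$ into $B_t$. This is a quasi-ordering.

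\begin{lemma}\label{smooth}
If $t$ is smooth with predecessor $s$, then $B_t\preceq B_s$.
\end{lemma}

\begin{proof}
Consider the paths fixed for $t$. Each of them contains exactly one net of $\partial Z_t$, and its other nets are not adjacent to $Z_t$. Map the $i$-th net of $\partial Z_t$ to the set of nets of the path that contains it, and select the transitions made by the paths. Map the $i$-th terminal to the $i$-th terminal, and map everything else to itself.
\end{proof}

The \emph{torso} $P_t$ is obtained from $B_t$ as follows. For each child $s$ of $t$, delete the gates of $Z_s$ and the nets all of whose neighbours in $N$ lie in $Z_s$. Then add a gate $g_s$, with a port of colour $i$ to the $i$-th net of $\partial Z_s$ for each $i\in[\lambda(s)]$. A set of disjoint transitions at $g_s$ is declared to be allowed if the corresponding pairs of nets can be joined by a routable set of paths in $N$ that have their gates in $Z_s$ and meet $\partial Z_s$ only at their ends. This defines a switch of capacity at most $\lambda(s)$.

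If $N$ is labelled, then we label $g_s$ by the branch $B_s$. Branches are compared by $\preceq$, and are incomparable with the other labels.

\begin{lemma}\label{glue}
Let $t$ and $t'$ be nodes of cut-trees of labelled networks, with $\lambda(t)=\lambda(t')$. If there is a label-respecting embedding $\eta$ of $P_t$ into $P_{t'}$, then $B_t\preceq B_{t'}$.
\end{lemma}

\begin{proof}
For each child $s$ of $t$ we have $\eta(g_s)=g_{s'}$ for a child $s'$ of $t'$, and there is an embedding $\eta_s$ witnessing $B_s\preceq B_{s'}$. Let $x_i$ and $x_i'$ be the $i$-th nets of $\partial Z_s$ and $\partial Z_{s'}$. Then $x_i'\in\eta(x_i)$ because $\eta$ preserves colours, and $x_i'\in\eta_s(x_i)$ because $\eta_s$ preserves terminals. Since $\lambda(s)=\lambda(s')$, this accounts for all nets of $\partial Z_{s'}$. So the only net of $P_{t'}$ in $\eta_s(x_i)$ is $x_i'$, and $\eta_s(y)$ contains no net of $P_{t'}$ when $y\notin\partial Z_s$.

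We may assume that every transition selected by $\eta$ joins two nets in the same set $\eta(x)$. At each idle gate $g_u$ of $P_{t'}$, realize the selected transitions by a routable set of paths with gates in $Z_u$, as in the definition of the switch of $g_u$.

Now map the terminals and the gates of $V_t$, with their ports, by $\eta$. Map the gates of $Z_s$, with their ports, by $\eta_s$. Map a net $x$ of $P_t$ to the union of $\eta(x)$, the sets $\eta_s(x)$ with $x\in\partial Z_s$, and the nets of the realizing paths whose ends lie in $\eta(x)$. Every other net $y$ of $B_t$ belongs to exactly one $B_s$, and we map it to $\eta_s(y)$. At the idle gates of $B_{t'}$, select the transitions selected by $\eta$ or by some $\eta_s$, or made by the realizing paths. Only one of these sources is relevant at any given gate, so the selections are allowed. By the first paragraph, the sets of nets are disjoint and connected. This is the required embedding.
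\end{proof}

\subsection{Reduction to torsos}

We use the following form of the minimal bad sequence argument. It is also a special case of the main theorem of \cite[Section 6]{LT}.

\begin{theorem}[{\cite[Theorem 2.2]{RS4}}]\label{treelemma}
Let $T_1,T_2,\dots$ be disjoint rooted trees, and let $\mu$ map their non-root nodes to a finite set of integers. Say that $v$ \emph{precedes} $v'$ if $v$ is a non-root ancestor of $v'$ and $\mu(v)=\mu(v')\le\mu(u)$ for all nodes $u$ between them. Let $D$ be a graph on the nodes of all these trees such that, for $i<j$, if $u\in V(T_i)$ is adjacent to $v'\in V(T_j)$ and $v$ precedes $v'$, then $u$ is adjacent to $v$. If the roots form a stable set of $D$, then $D$ has an infinite stable set $S$, with at most one node in each tree, such that the children of the nodes of $S$ include no infinite stable set.
\end{theorem}

\begin{lemma}\label{torsos}
Let $\C$ be a class of networks $N$ with $b(N)\le k$, each given with a linked cut-tree of order at most $h$. If the class of all their torsos is good, then $\C$ is good.
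\end{lemma}

\begin{proof}
Suppose that $N_1,N_2,\dots$ are members of $\C$, labelled from a well-quasi-order, none of which embeds in a later one. Let $T_1,T_2,\dots$ be their cut-trees. Put $\mu(t)=(k+1)\lambda(t)+\ell(t)$. By Lemma \ref{levels}, $\mu$ is bounded, and it orders the pairs $(\lambda(t),\ell(t))$ lexicographically.

Suppose that $v$ precedes $v'$. Then $\lambda(v)=\lambda(v')\le\lambda(u)$ for all $u$ between them, so $v$ is reached from $v'$ by repeatedly taking predecessors. As $\ell(v)=\ell(v')$, every node in this sequence other than $v$ is smooth. Hence $B_{v'}\preceq B_v$ by Lemma \ref{smooth}.

For $i<j$, make $u\in V(T_i)$ adjacent to $v\in V(T_j)$ in $D$ if $B_u\preceq B_v$. The hypotheses of Theorem \ref{treelemma} hold; let $S$ be the set it provides. The branches at the children of the nodes of $S$ are well-quasi-ordered by $\preceq$. Indeed, an infinite sequence of such children either repeats a node or has an infinite subsequence lying in trees of increasing index, and that subsequence is not stable.

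So the torsos $P_t$, for $t\in S$, are labelled from a well-quasi-order. Infinitely many $t\in S$ have the same value of $\lambda(t)$. Since the class of torsos is good, the torso at one of these nodes embeds in the torso at one from a later tree. By Lemma \ref{glue}, the two nodes are adjacent in $D$, a contradiction.
\end{proof}

\section{Networks of bounded degree}\label{sec:degree}

A gate is \emph{heavy} if its degree is at least $\theta$.

A \emph{branch-decomposition} of a symmetric submodular function is a tree with all degrees one or three, in which the elements of the ground set are assigned to distinct leaves. Each edge displays a bipartition of the ground set, and its \emph{width} is the value of the function on either part.

\begin{theorem}[{\cite[Theorem 2.1]{GGW}}]\label{GGW}
If an integer-valued symmetric submodular function $\lambda$ has a branch-decomposition with all widths at most $n$, then it has one with the following further property. Let $e$ and $f$ be distinct edges, let $X$ be the set displayed by $e$ on the side away from $f$, and let $Y$ be the set displayed by $f$ on the side away from $e$. Then the least width of an edge on the path from $e$ to $f$, including $e$ and $f$, equals $\min\{\lambda(Z):X\subseteq Z,\ Z\cap Y=\emptyset\}$.
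\end{theorem}

\begin{lemma}\label{base}
Let $\C$ be a class of finite type whose members $N$ have tree-width at most $w$, have no heavy gates, and satisfy $b(N)\le k$. Then $\C$ is good.
\end{lemma}

\begin{proof}
Let $N\in\C$ have at least two gates, and take a tree-decomposition of width at most $w$. By duplicating bags, we may assume that the tree has maximum degree three and that the gates are assigned to distinct leaves whose bags contain them.

Consider an edge of the tree. Let $A$ be the intersection of its two bags, and let $Z$ be the set of gates assigned to one side. A net of $\partial Z$ that is not in $A$ occurs in bags on one side only. It has a neighbour assigned to the other side, and that neighbour lies in $A$. So every net of $\partial Z$ is in $A$ or is adjacent to a gate in $A$. Hence $\lambda(Z)\le(w+1)\theta=h$. Suppressing the nodes of degree two gives a branch-decomposition of $\lambda$ with all widths at most $h$.

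Apply Theorem \ref{GGW} and root the resulting tree anywhere. By Menger's theorem, we obtain a linked cut-tree of order at most $h$ in which every node has at most three children and every $V_t$ has at most one gate. For networks with at most one gate, use a tree with one node.

Each torso has at most $h+4$ gates, each of degree at most $h$. So there are only finitely many torsos up to isomorphism. A finite class is good, because finite products of well-quasi-orders are well-quasi-orders. The result follows from Lemma \ref{torsos}.
\end{proof}

\section{Removing heavy gates}\label{sec:heavy}

\subsection{Decomposing along small cuts}

The theorem of Gomory and Hu \cite{GH} holds for all symmetric submodular functions \cite{GR}. Combined with Menger's theorem, it gives for each network a tree $T_0$ on the set of gates with the following property. For all distinct gates $u$ and $v$, the maximum number of net-disjoint $u$--$v$ paths equals the least value of $\lambda$ on the bipartitions displayed by the edges of the $u$--$v$ path of $T_0$.

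Root $T_0$ anywhere, and contract every edge whose bipartition has $\lambda\ge\theta$. Let $V_t$ be the set of gates contracted to the node $t$. We call the result a \emph{standard cut-tree}. Its order is less than $\theta$, and any two gates in the same set $V_t$ are joined by $\theta$ net-disjoint paths.

\begin{lemma}\label{standard}
A standard cut-tree of a network $M$ is linked. Each of its torsos $P_t$ has the following properties.
\begin{enumerate}
\item If $M$ has tree-width at most $w$, then so does $P_t$.
\item $b(P_t)\le b(M)$.
\item Suppose that two gates of $V_t$ are joined by $n$ net-disjoint paths in $P_t$. Then they are joined by $n$ net-disjoint paths in $M$, each gate of which either lies on the given paths or belongs to a set $Z_s$ such that $g_s$ lies on the given paths.
\end{enumerate}
\end{lemma}

\begin{proof}
For a non-root node $s$, let $u_sv_s$ be the edge of $T_0$ that joins $s$ to its parent, where $v_s\in V_s$. Let $s$ and $s'$ be as in the definition of a linked cut-tree, with $s$ the ancestor. We may assume that $\lambda(s)>0$, so $s$ is not the root. Every edge on the path of $T_0$ from $u_s$ to $v_{s'}$ has value at least $\lambda(s)$. So these two gates are joined by $\lambda(s)$ net-disjoint paths, and the cut-tree is linked.

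Now let $s$ be a child of $t$. There are $\lambda(s)$ net-disjoint paths from $u_s$ to $v_s$, and each contains exactly one net of $\partial Z_s$. Their final segments form a \emph{fan}: net-disjoint paths from the nets of $\partial Z_s$ to $v_s$, with all their gates in $Z_s$.

For each child $s$, contract the fan, apart from the nets of $\partial Z_s$, to a single vertex. This shows that $P_t$ without its terminals is a minor of $M$. Adding pendant vertices keeps the tree-width at most $w$, since $w\ge1$. This proves Statement 1.

For Statement 3, replace each passage of a path through a gate $g_s$ by the two corresponding paths of the fan. We obtain net-disjoint walks, and these contain the required paths.

For Statement 2, let $F$ be a flow in $P_t$. No port of $F$ is incident with a terminal. For each child $s$, take the fan paths from the nets that lead to $g_s$ in $F$, oriented towards $v_s$. Add the fan paths to the nets that are entered from $g_s$, oriented away from $v_s$. By Lemma \ref{flows}, their union contains a flow $F_s$ with the same sources and sinks. Replace each $g_s$ in $F$ by $F_s$.

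The result $F'$ satisfies the degree conditions and has the same sources as $F$. A directed cycle of $F'$ would either lie in some $F_s$ or give a closed directed walk in $F$. So $F'$ is a flow in $M$ of the same value as $F$. A blocked gate of $F$ that belongs to $V_t$ is blocked in $F'$. If $F_s$ has no blocked gate, then $F_s$ decomposes into a routable set of paths that meet $\partial Z_s$ only at their ends, so $g_s$ is not blocked in $F$. Thus $F'$ has at least as many blocked gates as $F$.
\end{proof}

\subsection{Shattering gates}

To \emph{shatter} a gate is to replace it by pendant gates, one for each of its ports. The ports keep their colours and their nets. This operation does not increase $b$, and it keeps the tree-width at most $w$.

\begin{lemma}\label{shatter}
Let $\D$ be a class of finite type, and let $\D'$ be a good class. Suppose that every member of $\D$ can be turned into a member of $\D'$ by shattering at most $w+1$ gates. Then $\D$ is good.
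\end{lemma}

\begin{proof}
Take an infinite sequence of labelled members of $\D$, and enumerate the gates to be shattered in each. By passing to a subsequence, we may assume that the number of these gates is constant. We may also assume that, for each $a$, the $a$-th gate has a constant switch and a nondecreasing label.

Shatter these gates. Give the pendant gates that come from the $a$-th gate a new label $a$, incomparable with all other labels. One of the resulting networks embeds in a later one. The embedding maps the pendant gates labelled $a$ injectively to pendant gates labelled $a$, and it selects no transition at a pendant gate. Reassembling the shattered gates gives an embedding between the original networks.
\end{proof}

\subsection{Bounding the number of rounds}

Let $N$ be a $(K,c)$-network with $b(N)\le k$. Fix a rooted tree-decomposition $(U,(X_u))$ of $N$ of width at most $w$. The \emph{top} of a gate is the node closest to the root whose bag contains the gate.

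We define the \emph{$i$-th derivatives} of $N$ recursively. Each gate of a derivative will \emph{represent} a set of gates of $N$, and these sets will be pairwise disjoint. The only $0$-th derivative is $N$, in which each gate represents itself.

Let $M$ be an $(i-1)$-th derivative, and fix a standard cut-tree of $M$. Each node $t$ of the cut-tree gives one $i$-th derivative, as follows. In $P_t$, the gates of $V_t$ represent what they represented in $M$. The gate $g_s$ represents everything that was represented by the gates in $Z_s$. Terminals represent nothing.
\begin{itemize}
\item If $V_t$ contains no heavy gate, then the derivative is $P_t$.
\item Otherwise all gates in $V_t$ are heavy, since either $|V_t|=1$ or any two of them are joined by $\theta$ net-disjoint paths. Newly created gates are never heavy, so $V_t$ consists of gates of $N$. Let $u$ be the lowest common ancestor of their tops. The derivative is obtained from $P_t$ by shattering every gate that represents a gate in $X_u$. The new pendant gates represent nothing.
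\end{itemize}
At most $w+1$ gates are shattered in this step. Every heavy gate of the new derivative belongs to $V_t$.

\begin{lemma}\label{depth}
Let $d=(k+2)^{w+2}$. No $d$-th derivative of $N$ has a heavy gate.
\end{lemma}

\begin{proof}
Suppose that $z$ is a heavy gate of a $d$-th derivative, and let $N=M_0,M_1,\dots,M_d$ be the sequence of derivatives leading to it. For $i\in[d]$, let $S_i$ be the set $V_t$, and $u_i$ the node $u$, used to obtain $M_i$ from $M_{i-1}$. Write $X_i=X_{u_i}$.

We have $S_1\supseteq S_2\supseteq\dots\supseteq S_d\ni z$. So $u_1,\dots,u_d$, which need not be distinct, lie in this order on the path from the root of $U$ to the top of $z$. In particular, for any gate of $N$, the indices $j$ for which it lies in $X_j$ form an interval. Since $z$ is never shattered, it lies in no $X_j$. Note also that no gate of $X_j$ is represented in $M_i$ when $j\le i$.

\medskip
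\noindent{\bf Claim 1:} For each $i\in[d]$ there is a set $Y_i$ of at most $k+1$ gates of $N$ that is disjoint from $X_j$ for all $j<i$ and meets $X_j$ for all $j$ with $i\le j\le d$.

\medskip
\noindent{\bf Proof of Claim 1:}
The top of $z$ is a proper descendant of $u_i$. By the choice of $u_i$, some gate $a\in S_i$ has its top outside the subtree rooted at the child of $u_i$ that leads towards the top of $z$. Then $u_i,\dots,u_d$ all lie on the path of $U$ between the tops of $a$ and $z$. So for $j\ge i$, every $a$--$z$ path in $N$ meets $X_j$.

The gates $a$ and $z$ are joined by $\theta$ net-disjoint paths in $M_{i-1}$. Such paths contain no pendant gates. By repeated application of Statement 3 of Lemma \ref{standard}, $a$ and $z$ are joined in $N$ by $\theta$ net-disjoint paths whose gates are all represented in $M_{i-1}$. None of these gates, including $a$, lies in $X_j$ for any $j<i$.

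Orient the paths from $a$ to $z$, and delete $a$ and $z$. By Lemma \ref{flows}, what remains contains a flow $F$ of value $\theta$, which decomposes into $\theta$ net-disjoint paths from neighbours of $a$ to neighbours of $z$. Let $Y_i$ consist of $a$ and the blocked gates of $F$. As $\theta\le h$, we have $|Y_i|\le k+1$.

Let $j\ge i$, and suppose that $a\notin X_j$. Since also $z\notin X_j$, each of the $\theta$ paths of $F$ meets $X_j$. As $\theta>c(w+1)$, some element of $X_j$ lies on more than $c$ of them. This element is a gate, and it is blocked because the switches of $N$ have capacity $c$. So $Y_i$ meets $X_j$. $\Box$

\medskip
\noindent{\bf Claim 2:} For $0\le r\le w+2$, there exist a set $W$ of $r$ gates and an interval $I\subseteq[d]$ with $|I|\ge(k+2)^{w+2-r}$ such that $W\subseteq X_j$ for all $j\in I$.

\medskip
\noindent{\bf Proof of Claim 2:}
For $r=0$, take $I=[d]$. Suppose that $W$ and $I$ have been found for some $r\le w+1$, and let $p$ be the least element of $I$. Then $Y_{p+1}$ is disjoint from $X_p$, and hence from $W$. It meets $X_j$ for every $j\in I-\{p\}$. So some gate $g\in Y_{p+1}$ lies in $X_j$ for at least
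\[
\frac{|I|-1}{k+1}\ \ge\ (k+2)^{w+1-r}
\]
indices $j\in I$. These indices form an interval. That interval and $W\cup\{g\}$ satisfy the claim for $r+1$. $\Box$

\medskip
By Claim 2 with $r=w+2$, some bag contains $w+2$ gates, a contradiction.
\end{proof}

\section{Well-behaved networks}\label{sec:final}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly Statement 1 implies Statement 2, and Statement 3 implies Statement 4. If Statement 3 fails, then $\C$ contains flows of bounded value with arbitrarily many blocked gates. After deleting isolated nets and passing to a subsequence, we may apply Lemma \ref{necessity}. So Statement 2 implies Statement 3. This step does not use the bound on tree-width.

Now assume Statement 4, with bound $k\ge1$. Let $\C_0$ be the class of networks obtained from members of $\C$ by attaching one pendant gate to every net. Its members have tree-width at most $w$ and satisfy $b\le k$, and all their nets have ports.

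It suffices to show that $\C_0$ is good. To see this, move the label of each net to its new pendant gate, using a disjoint copy of the set of labels. An embedding that respects these gate labels restricts to an embedding of the original networks that respects the labels of both gates and nets.

Let $\C_i$ be the class of $i$-th derivatives of members of $\C_0$. All colours in these networks and in their torsos lie in $K\cup[h]$, and all capacities are at most $h$. So all the classes involved have finite type. By Lemma \ref{standard}, every member of $\C_i$ has tree-width at most $w$ and satisfies $b\le k$.

Let $d=(k+2)^{w+2}$. By Lemmas \ref{depth} and \ref{base}, $\C_d$ is good. Suppose that $\C_i$ is good, where $i\ge1$. By Lemma \ref{shatter}, the class of torsos of the chosen standard cut-trees of the members of $\C_{i-1}$ is good. These cut-trees are linked and have order at most $h$, so $\C_{i-1}$ is good by Lemma \ref{torsos}. Hence $\C_0$ is good.
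\end{proof}

\begin{proof}[Proof of Corollary \ref{trianglefree}]
By Theorem \ref{main} and the first paragraph of its proof, it suffices to show that Statement 3 bounds the tree-width. Suppose that every flow of value one has at most $k$ blocked gates.

A ladder is a planar graph of maximum degree three. So by the Grid Minor Theorem \cite{RS5}, every network of sufficiently large tree-width contains a subdivided ladder with $2k+3$ rungs. Consider the upper ends of the rungs numbered $2,4,\dots,2k+2$. They have degree three in the ladder, so they are gates. Since the switches are triangle-free, at each of these gates two of the three ladder ports form a transition that is not allowed.

Some path runs along the ladder and makes all these $k+1$ transitions, using the odd-numbered rungs to change sides when necessary. Trimmed so that its ends are nets, it is a flow of value one with $k+1$ blocked gates, a contradiction.
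\end{proof}

\begin{proof}[Proof of Corollary \ref{decide}]
The statement ``$B$ is a set of blocked gates of some flow of value at most $h$'' can be expressed in monadic second-order logic. Indeed, the orientation is specified by the set of ports that enter gates, a gate with more than $c$ entering ports is blocked, and for the other gates there are finitely many cases to check.

So one can compute a finite tree automaton that accepts exactly the encodings of members of the class, with a tree-decomposition of width at most $w$, in which such a set $B$ is marked \cite{CE}. Each gate of $B$ is marked at one position. By pumping, $|B|$ is unbounded if and only if some accepting run repeats a state along a branch, with a mark in the part of the tree between the two occurrences. This can be tested on the automaton. The result follows from Statement 4 of Theorem \ref{main}.
\end{proof}

\subsection{Application to graphs}

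The network $N(G)$ is a subdivision of $G$, so its tree-width is at most the maximum of two and the tree-width of $G$.

Let $\eta$ be an embedding of $N(H)$ into $N(G)$, and let $x$ be an edge of $H$. Every net has two ports, every port is in at most one selected transition, and the images of the two ports of $x$ are in none. So $\eta(x)$ is the edge set of a trail between the images of the ends of $x$, and its internal vertices are idle. With the switches described in the introduction, an embedding therefore gives a topological minor, a directed topological minor or, after shortening the trails, an $r$-congested subdivision.

We will also use the following observation about the paths of a flow.
\begin{itemize}
\item[$(*)$] If $s$ of the paths have $k+1$ common gates, then they contain an $s$-fold chain of length $k$. If $s=2$, they contain a subdivision of $R_k$ whose branch vertices are gates.
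\end{itemize}
Indeed, list all the common gates in a topological order of the flow. Each of the paths visits them in this order. The segments between two consecutive common gates lie between those gates in the order, so they are internally disjoint from the segments between any other consecutive pair. If $s=2$, the two segments between consecutive common gates form a cycle.

\begin{proof}[Proof of Corollary \ref{digraphs}]
Suppose that $k$ exists. Colour the ports ``head'' and ``tail'', and let each gate allow one transition between a head and a tail. This switch is triangle-free.

Decompose a flow of value $m$ into paths. A blocked gate either lies on two of the paths, or lies on only one, which uses two heads or two tails there. By $(*)$, there are at most $\binom m2k$ gates of the first kind. The gates of each path form a path in the underlying graph, which has fewer than $k$ pivots and at most two ends. So there are at most $m(k+1)$ gates of the second kind. Now Corollary \ref{trianglefree} applies.

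Conversely, suppose that $k$ does not exist. Then $\D$ contains oriented paths with arbitrarily many pivots, or orientations of subdivisions of arbitrarily long Robertson chains. Give their two ends a label that is incomparable with the label of the other vertices. A label-respecting subdivision preserves the number of pivots of such a path, and the length of such a chain. So we obtain an infinite antichain.
\end{proof}

\begin{proof}[Proof of Corollary \ref{congestion}]
Let each gate allow any $r$ disjoint transitions. A gate of a flow is then blocked exactly when it lies on more than $r$ of its paths. If there is no $(r+1)$-fold chain of length $k$, then by $(*)$ a flow of value $m$ has at most $\binom m{r+1}k$ blocked gates. So Theorem \ref{main} applies.

Conversely, take a sequence of $(r+1)$-fold chains in which the length of each exceeds the number of vertices of every earlier one by at least two. Give the first vertex $v_0$, the last vertex $v_k$, and the remaining vertices of each chain three incomparable labels. Suppose that a later chain contains a label-respecting $r$-congested subdivision of an earlier one. Some cut-vertex $v_i$ of the later chain is not a branch vertex. The earlier chain has $r+1$ edge-disjoint paths between its ends, and the image of each of them passes through $v_i$. This is a contradiction.
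\end{proof}

A $2$-fold chain of length $k$ contains a subdivision of $R_k$. Indeed, each block on the path of blocks between its ends contains a cycle through the two vertices at which that path enters and leaves the block. So the case $r=1$ of Corollary \ref{congestion} proves Theorem \ref{LT}.

\begin{proof}[Proof of Corollary \ref{hybrid}]
Form a network $N_i$ by subdividing $G_i$ as follows. Its gates are the edges of $G_i$ and the vertices outside $F_i$. Its nets are the vertices in $F_i$, together with one net for each end of an edge at a vertex outside $F_i$. Let each gate allow any single transition. Use labels to distinguish the two kinds of gates and the two kinds of nets, and to record the given vertex labels.

A blocked gate lies on two paths of the flow, so it is a vertex outside $F_i$. By $(*)$ and the choice of $F_i$, a flow of value $m$ has at most $\binom m2k$ blocked gates. By Theorem \ref{main}, there is a label-respecting embedding $\eta$ of some $N_i$ into a later $N_j$.

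For $v\in F_i$, let the branch set of $v$ consist of the vertices of $F_j$ in $\eta(v)$ and the idle vertices whose selected transition joins two nets of $\eta(v)$. For $v\notin F_i$ and each end of an edge $e$ at $v$, the image of the corresponding net provides a path in $G_j$ from $\eta(v)$ to an end of $\eta(e)$. Let the branch set of $v$ be the union of these paths and $\eta(v)$. Each idle gate has at most one selected transition, so the branch sets are disjoint and the paths for $v$ meet only at $\eta(v)$. Together with the edges $\eta(e)$, they form the required model.
\end{proof}

\end{document}
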